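\documentclass{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathrm M}
\newcommand{\U}{\mathrm U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Face numbers of polymatroid subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M-convex functions subdivide the base polytopes of polymatroids, much as tropical linear spaces subdivide hypersimplices. We study how many faces such a subdivision can have. By extending Speyer's $g$-polynomial to polymatroids, we bound the number of interior faces of each dimension. We show that all of these bounds are attained simultaneously for every polymatroid defined by network flows, and we give a Hall-type formula for the bound on maximal cells. For gross substitutes valuations, the extremal face numbers are the absolute values of the coefficients of Chebyshev polynomials.
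\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $E$ of size $n\ge 2$. By a \emph{polymatroid} on $E$ we mean a monotone submodular function $\rk\colon 2^E\to\ZZ$ that vanishes on the empty set. It determines the polytope
\[
\Big\{x\in\RR^E : \sum_{i\in E}x_i=\rk(E)\ \text{ and }\ \sum_{i\in S}x_i\le \rk(S)\text{ for all }S\subseteq E\Big\}.
\]
Nothing below is affected by translations in $\ZZ^E$, so we call any integer translate of such a polytope a \emph{base polytope}.

\begin{definition}
A \emph{polymatroid subdivision} of a base polytope $B$ is a polyhedral subdivision $\cS$ of $B$ whose faces are all base polytopes. A face $F$ of $\cS$ is \emph{interior} if $\relint F\subseteq\relint B$. We record the interior faces in the polynomial
\[
f_{\cS}(t)=\sum_{F\text{ interior}}t^{\,n-\dim F}.
\]
\end{definition}

The regular polymatroid subdivisions are the ones induced by the M-convex functions of discrete convex analysis \cite{Mur03}. These functions also occur as tropicalizations of Lorentzian polynomials \cite{BH20} and, up to sign, as gross substitutes valuations in economics \cite{FY03}.

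When $B$ is a hypersimplex, regular polymatroid subdivisions correspond to tropical linear spaces, and Speyer's $f$-vector conjecture \cite{Spe08} predicted the largest possible coefficients of $f_\cS$. Speyer reduced the conjecture to the nonnegativity of a matroid invariant $g_\M(t)$, which he proved for matroids realizable in characteristic zero \cite{Spe09}. The invariant was extended to all matroids in \cite{FS12}. After work on the coefficient of $t^{\rk(\M)}$ in \cite{FSS,BF,EFL}, a proof of nonnegativity for all matroids appeared in \cite{Wan26}; see Sections 1.7 and 1.9 there for the provenance of that proof.

\medskip
We treat the same extremal problem for polymatroids. Its answer is governed by the following invariant. For $m\in\ZZ^E$ and $A\subseteq E$, let
\[
\square_{m,A}=\{x\in\RR^E: m_i<x_i<m_i+1\text{ for }i\in A,\ \ x_i=m_i\text{ for }i\notin A\}.
\]
These relatively open cubes partition $\RR^E$.

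\begin{definition}
A \emph{slice} of a base polytope $B$ is a pair $(m,A)$ such that $\square_{m,A}$ meets $\relint B$. For a slice, $(B\cap\overline{\square}_{m,A})-m$ is the base polytope of a matroid $\M(B;m,A)$ on $A$ (Lemma~\ref{lem:slice}). The \emph{$G$-polynomial} of $B$ is
\[
G_B(t)=\sum_{(m,A)\text{ a slice of }B}t^{\,n-|A|}\,g_{\M(B;m,A)}(t).
\]
\end{definition}

We call a base polytope \emph{series-parallel} if it is an integer translate of the base polytope of a direct sum of loops and connected series-parallel matroids.

\begin{theorem}\label{thm:bound}
Every polymatroid subdivision $\cS$ of a base polytope $B$ satisfies $f_\cS(t)\le G_B(t)$ coefficientwise. Moreover, the following are equivalent:
\begin{enumerate}
\item $f_\cS(t)=G_B(t)$;
\item the number of maximal cells of $\cS$ is the coefficient of $t^{n-\dim B}$ in $G_B(t)$;
\item every maximal cell of $\cS$ is series-parallel.
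\end{enumerate}
\end{theorem}

The inequality is deduced from the nonnegativity theorem of \cite{Wan26}, which we do not reprove. Our main construction shows that the inequality is sharp for a large class of polymatroids.

\begin{definition}
A \emph{network} on $E$ consists of a finite directed graph $(V,\cA)$ with $E\subseteq V$, integers $\ell_a\le u_a$ for each arc $a\in\cA$, and an integer \emph{supply} $b_v$ for each $v\in V\setminus E$. The vertices in $E$ are its \emph{terminals}. A \emph{flow} is a vector $\varphi\in\RR^\cA$ with $\ell\le\varphi\le u$ that satisfies the conservation laws
\[
\sum_{a\text{ leaving }v}\varphi_a-\sum_{a\text{ entering }v}\varphi_a=b_v\qquad\text{for all }v\in V\setminus E.
\]
Its \emph{output} $\partial\varphi\in\RR^E$ is the vector of net inflows at the terminals. A \emph{network polytope} is the set of outputs of a network that has at least one flow.
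\end{definition}

Network polytopes are base polytopes \cite[Chapter 9]{Mur03}. They include dilated simplices, Minkowski sums of coordinate simplices, all lattice permutohedra, and the base polytopes of gammoids (Section~\ref{ssec:networks}).

\begin{theorem}\label{thm:sharp}
Every network polytope $B$ has a regular polymatroid subdivision $\cS$ with $f_\cS(t)=G_B(t)$.
\end{theorem}

Thus, for a network polytope, a single M-convex function maximizes the number of interior faces in every dimension. We single out two cases. A \emph{gross substitutes valuation} on $N$ goods is an $\mathrm M^\natural$-concave function on $\{0,1\}^N$ \cite{FY03}. The domains of linearity of its concave envelope subdivide the cube $[0,1]^N$.

\begin{corollary}\label{cor:examples}
Let $d$ and $N$ be positive integers.
\begin{enumerate}
\item The largest number of interior faces of dimension $n-c$ in a polymatroid subdivision of the simplex $\{x\in\RR^E_{\ge0}:\sum_i x_i=d\}$ is the coefficient of $t^c$ in
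\[
\binom{d-1}{n-1}t^n+\sum_{k=2}^n\sum_{r=1}^{k-1}\binom nk\binom{d+k-r-1}{n-1}\,t^{n-k}\,g_{\U_{r,k}}(t),
\]
where the polynomials $g_{\U_{r,k}}(t)$ are given by \eqref{eq:uniform}.
\item For $0\le j\le N/2$, the largest number of interior faces of codimension $j$ in the subdivision of $[0,1]^N$ induced by a gross substitutes valuation is
\[
2^{N-2j-1}\,\frac{N}{N-j}\binom{N-j}{j}.
\]
There are no interior faces of codimension greater than $N/2$.
\end{enumerate}
\end{corollary}

The numbers in (2) are the absolute values of the nonzero coefficients of the $N$-th Chebyshev polynomial of the first kind.

\medskip
Let $\beta(B)$ be the coefficient of $t$ in $G_B(t)$. When $\dim B=n-1$, this is our bound on the number of maximal cells. It can be computed without slicing, as follows. For nonempty $S\subseteq E$, let $\Delta_S$ be the convex hull of the standard basis vectors indexed by $S$. Every base polytope is a signed Minkowski sum $\sum_S y_S\Delta_S$ with $y_S\in\ZZ$ \cite{ABD10}. A tuple $\mathbf k=(k_S)$ of nonnegative integers, indexed by the nonempty subsets of $E$, is \emph{draconian} \cite{Pos09} if $\sum_S k_S=n-1$ and it satisfies the Hall-type condition
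\[
\Big|\bigcup_{S\in\mathcal J}S\Big|\ \ge\ 1+\sum_{S\in\mathcal J}k_S\qquad\text{for every nonempty collection }\mathcal J.
\]
Define polynomials $D_k(y)\in\QQ[y]$ by $\sum_{k\ge0}D_k(y)z^k=\big(\frac{1+z}{1-z}\big)^y$.

\begin{theorem}\label{thm:hall}
For any base polytope $B=\sum_S y_S\Delta_S$, we have
\[
\beta(B)=\frac12\sum_{\mathbf k\text{ draconian}}\ \prod_S D_{k_S}(y_S).
\]
\end{theorem}

For example, take the graphical zonotope of a connected graph on $E$ with $\tau$ spanning trees. Theorems~\ref{thm:bound}, \ref{thm:sharp} and \ref{thm:hall} show that the largest number of maximal cells in a polymatroid subdivision is exactly $2^{n-2}\tau$. For the standard permutohedron this number is $(2n)^{n-2}$.

\medskip
These statements relate to earlier work as follows.
\begin{itemize}
\item For a hypersimplex, the inequality of Theorem~\ref{thm:bound} is \cite[Corollary 1.2]{Wan26}. The role of series-parallel matroids in the equality case was identified by Speyer \cite{Spe08,Spe09}.
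\item For a hypersimplex, Theorem~\ref{thm:sharp} is also due to Speyer, who constructed extremal tropical linear spaces in \cite{Spe08}.
\item If $D_k(y)$ is replaced by $y^k/k!$ and the factor $1/2$ is dropped, the sum in Theorem~\ref{thm:hall} becomes Postnikov's formula for the volume of $B$ \cite[Theorem 9.3]{Pos09}, which was extended to signed sums in \cite{ABD10}.
\end{itemize}
We do not determine the exact maxima for every base polytope. Outside the class of network polytopes, the bound $G_B$ need not be attained (Remark~\ref{rem:K4}).

\medskip
To prove Theorem~\ref{thm:bound}, we cut base polytopes into matroid polytopes along the unit cubes, a reduction used in \cite[Section 7]{EHL23} and \cite[Section 4.1]{EL24}. To prove Theorem~\ref{thm:sharp}, we make the network trivalent and put generic convex costs on its arcs. That minimum convex cost flows give M-convex functions is well known \cite[Chapter 9]{Mur03}; we show that for these costs every cell is series-parallel (Proposition~\ref{prop:generic}). We prove Theorem~\ref{thm:hall} first for unsigned Minkowski sums, and then extend it by valuativity.

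\medskip
Section 2 develops the $G$-polynomial, and Section 3 studies network polytopes. Section 4 contains the proofs of Theorems~\ref{thm:bound}, \ref{thm:sharp} and \ref{thm:hall}. Section 5 treats simplices and cubes.

\subsection*{Notations}
For a matroid $\M$, we write $B(\M)$ for its base polytope and $c(\M)$ for its number of connected components. If $\M$ has $k$ elements, then $\dim B(\M)=k-c(\M)$. The uniform matroid of rank $r$ on $k$ elements is $\U_{r,k}$. The coefficient of $t^c$ in a polynomial $p$ is $[t^c]p$. Our matroid terminology is that of \cite{Oxl11}.

\section{The $G$-polynomial of a polymatroid}

We show that $G_B$ is additive over the interior faces of a polymatroid subdivision, and we determine its lowest term.

\subsection{The $g$-polynomial of a matroid}

Let $\M$ be a matroid with at least two elements. Its beta invariant $\beta(\M)$ is the coefficient of $x$ in its Tutte polynomial. It is nonnegative, and it is positive exactly when $\M$ is connected \cite{Cra67}. It equals $1$ exactly when $\M$ is connected and series-parallel, and it is multiplicative under $2$-sums \cite{Bry71}. For $0<r<k$, one has $\beta(\U_{r,k})=\binom{k-2}{r-1}$.

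We use the polynomial $g_\M$ only for matroids with neither loops nor coloops. The empty matroid has $g$-polynomial $1$.

\begin{theorem}\label{thm:g}
For matroids with neither loops nor coloops, the following hold.
\begin{enumerate}
\item If $B(\M)$ is subdivided into matroid base polytopes with interior faces $B(\M_1),\dots,B(\M_s)$, then $g_\M=g_{\M_1}+\dots+g_{\M_s}$.
\item We have $g_{\M\oplus\M'}=g_\M\, g_{\M'}$.
\item If $\M$ is nonempty and connected, then $g_\M(t)\equiv\beta(\M)\,t \pmod{t^2}$. If $\M$ is also series-parallel, then $g_\M(t)=t$.
\item For $0<r<k$,
\begin{equation}\label{eq:uniform}
g_{\U_{r,k}}(t)=\sum_{i=1}^{\min(r,k-r)}\frac{(k-i-1)!}{(r-i)!\,(k-r-i)!\,(i-1)!}\,t^i.
\end{equation}
\item The coefficients of $g_\M$ are nonnegative integers.
\end{enumerate}
\end{theorem}

Parts (1)--(4) are from \cite{Spe09,FS12}, and part (5) is \cite[Theorem 1.1]{Wan26}.

\subsection{Slices and additivity}

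If the relative interiors of two polytopes $Q$ and $Q'$ meet, then
\begin{equation}\label{eq:relint}
\relint(Q\cap Q')=\relint Q\cap\relint Q'.
\end{equation}

\begin{lemma}\label{lem:slice}
If $(m,A)$ is a slice of $B$, then $(B\cap\overline\square_{m,A})-m$ is the base polytope of a matroid on $A$ with neither loops nor coloops.
\end{lemma}

\begin{proof}
A nonempty intersection of a base polytope with an integral box is a base polytope \cite[Section 3.1]{Fuj05}, and a base polytope contained in the unit cube is the base polytope of a matroid \cite{Edm70}. By \eqref{eq:relint}, the relative interior of $(B\cap\overline\square_{m,A})-m$ lies in $(0,1)^A$. This rules out loops and coloops.
\end{proof}

Thus $G_B$ is well defined, and it has nonnegative coefficients by Theorem~\ref{thm:g}(5). It is unchanged by integer translations of $B$.

\begin{proposition}\label{prop:additive}
For any polymatroid subdivision $\cS$ of $B$, we have $G_B=\sum_F G_F$, where $F$ runs over the interior faces of $\cS$.
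\end{proposition}

\begin{proof}
Every slice of an interior face is a slice of $B$. Fix a slice $(m,A)$ of $B$, and write $\square=\square_{m,A}$. The nonempty intersections of faces of $\cS$ with faces of $\overline\square$ form a subdivision $\cS'$ of $B\cap\overline\square$. After translation by $-m$, they are matroid base polytopes.

The set $\relint(B\cap\overline\square)=\relint B\cap\square$ is the disjoint union of the sets $\relint F\cap\square$ over the interior faces $F$ of $\cS$. By \eqref{eq:relint}, each of these sets that is nonempty equals $\relint(F\cap\overline\square)$. Hence $F\mapsto F\cap\overline\square$ is a bijection from the interior faces of $\cS$ having $(m,A)$ as a slice to the interior faces of $\cS'$. Theorem~\ref{thm:g}(1) gives
\[
g_{\M(B;m,A)}=\sum_{F}g_{\M(F;m,A)},
\]
where the sum is over those faces. Multiply by $t^{n-|A|}$ and sum over the slices of $B$.
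\end{proof}

\subsection{The lowest term}

\begin{lemma}\label{lem:lowest}
Let $B$ be a base polytope of dimension $n-c$. Then $t^c$ divides $G_B$, and $[t^c]G_B\ge1$. If $[t^c]G_B=1$, then $B$ is series-parallel. Conversely, if $B$ is series-parallel, then $G_B=t^c$.
\end{lemma}

\begin{proof}
Let $(m,A)$ be a slice, with matroid $\M$. Set $c'=n-|A|+c(\M)$. Then $B\cap\overline\square_{m,A}$ has dimension $n-c'$, so $c'\ge c$. By Theorem~\ref{thm:g}(2) and (3), the lowest term of $t^{n-|A|}g_\M$ is $t^{c'}$ times the product of the beta invariants of the components of $\M$. This product is a positive integer.

The polytopes $B\cap\overline\square_{m,A}$ cover $B$, so those of dimension $n-c$ already cover $B$. This proves the first assertion. If $[t^c]G_B=1$, then exactly one slice has $c'=c$, and each component of its matroid $\M$ has beta invariant $1$. In that case $B=m+B(\M)$ is series-parallel.

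Conversely, a series-parallel base polytope has exactly one slice, whose matroid is a direct sum of connected series-parallel matroids. Theorem~\ref{thm:g}(2) and (3) give $G_B=t^c$.
\end{proof}

\begin{lemma}\label{lem:betaval}
For $m\in\ZZ^E$, let $\beta_m(B)$ be the beta invariant of the matroid with base polytope $(B-m)\cap[0,1]^E$, and set $\beta_m(B)=0$ if this intersection is empty. Then $\beta(B)=\sum_m\beta_m(B)$. Moreover, $\beta$ is valuative: every linear relation among indicator functions of base polytopes is also satisfied by their values of $\beta$.
\end{lemma}

\begin{proof}
Since $n\ge2$, a slice has $c'=1$ in the preceding proof exactly when $A=E$ and its matroid is connected. Conversely, if $(B-m)\cap[0,1]^E$ is the base polytope of a connected matroid, then it has dimension $n-1$ and its relative interior lies in $(0,1)^E$, so $(m,E)$ is a slice. Disconnected matroids have beta invariant zero. This proves the formula.

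A linear relation among indicator functions remains valid after restriction to $m+[0,1]^E$. The Tutte polynomial of a matroid is valuative \cite{AFR10,DF10}, so each $\beta_m$ is valuative, and hence so is $\beta$.
\end{proof}

\section{Network polytopes}

We first describe the polytopes that arise from flows varying on a forest. We then show that generic convex costs cut a network polytope into pieces of this kind.

\subsection{Examples and trivalent networks}\label{ssec:networks}

Take one non-terminal with supply $r$, and join it to each terminal in $S\subseteq E$ by an arc with bounds $0$ and $1$. The outputs form the hypersimplex of rank $r$ on $S$, which is $\Delta_S$ when $r=1$. Gluing two networks along their terminals gives the Minkowski sum of their polytopes, and every lattice point is a network polytope. Hence all Minkowski sums of coordinate simplices are network polytopes. So are all lattice permutohedra, as they are translates of Minkowski sums of hypersimplices. Base polytopes of gammoids arise from the usual encoding of vertex-disjoint paths by flows.

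Call a network \emph{reduced} if it has no loops and each terminal is incident to exactly one arc, which points to it from a non-terminal.

\begin{lemma}\label{lem:trivalent}
Every network polytope comes from a reduced network in which all vertices have degree at most $3$.
\end{lemma}

\begin{proof}
Loops do not affect outputs, so we delete them. Replace each terminal $e$ by a non-terminal $e'$ with supply $0$, and add a new arc from $e'$ to $e$. Then, as long as some vertex $v$ has degree at least $4$, move two of its arcs to a new non-terminal $v'$ with supply $0$, and add a new arc from $v'$ to $v$. The vertex $v'$ has degree $3$ and the degree of $v$ drops by one, so this process ends.

At each step, the conservation law at the new vertex determines the flow on the new arc as a linear function of the old flow. This function is bounded on the set of old flows. Giving the new arc sufficiently wide integer bounds therefore leaves the set of outputs unchanged.
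\end{proof}

\subsection{Flows on forests}

Fix a reduced network, a vector $m\in\ZZ^\cA$, and a set $T\subseteq\cA$ that contains no undirected cycle. Let $\Phi(m,T)$ be the set of $\varphi\in\RR^\cA$ that satisfy the conservation laws and
\[
m_a\le\varphi_a\le m_a+1\ \text{ for }a\in T,\qquad \varphi_a=m_a\ \text{ for }a\notin T.
\]
For a non-terminal $v$, let $T_v$ be the set of arcs of $T$ incident to $v$, and let $d_v=|T_v|$. For $a\in T_v$, put
\[
z_{v,a}=\begin{cases}\varphi_a-m_a&\text{if $a$ leaves $v$,}\\ m_a+1-\varphi_a&\text{if $a$ enters $v$.}\end{cases}
\]
In these coordinates, the conservation law at $v$ reads
\begin{equation}\label{eq:local}
\sum_{a\in T_v}z_{v,a}=r_v
\end{equation}
for an integer $r_v$ that does not depend on $\varphi$.

\begin{lemma}\label{lem:forest}
Suppose that each non-terminal $v$ satisfies either $r_v=d_v=0$ or $0<r_v<d_v$. Then $\partial\Phi(m,T)$ is an integer translate of the base polytope of a direct sum of loops and of connected matroids $\M_K$, one for each tree $K$ of the forest $T$. Moreover,
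\[
\beta(\M_K)=\prod_{v}\binom{d_v-2}{r_v-1},
\]
where $v$ runs over the non-terminals of $K$.
\end{lemma}

\begin{proof}
The hypothesis excludes $d_v=1$, so the leaves of each tree $K$ are exactly its terminals. If $a\in T$ joins two non-terminals $v$ and $w$, then $z_{v,a}+z_{w,a}=1$. If $a\in T$ points from $v$ to a terminal $e$, then $(\partial\varphi)_e=m_a+z_{v,a}$. At the terminals not incident to $T$, the output is a constant integer. These terminals are the loops.

Incidence matrices of directed graphs are totally unimodular, so $\Phi(m,T)$ is the convex hull of its lattice points. By \eqref{eq:local}, a lattice point amounts to a choice of an $r_v$-element subset of $T_v$ for each non-terminal $v$, such that each arc of $T$ between two non-terminals is chosen by exactly one of its ends. Up to a fixed integer translation, its output is the indicator vector of the terminals whose arcs are chosen.

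The bases of the $2$-sum of two matroids along an element $p$ are the sets $(I\cup I')\setminus p$, where $I$ and $I'$ are bases of the two matroids and exactly one of them contains $p$. Here we allow $\U_{1,2}$ as a summand; it only relabels $p$. It follows that the sets of terminals of $K$ that occur are the bases of the matroid $\M_K$ obtained from the uniform matroids $\U_{r_v,d_v}$ on the sets $T_v$ by taking $2$-sums along the arcs of $K$ between non-terminals. The choices on different trees are independent. Multiplicativity under $2$-sums gives the formula for $\beta(\M_K)$. As this number is positive, $\M_K$ is connected.
\end{proof}

\subsection{Generic convex costs}

Fix a network with polytope $B$. For each arc $a$, choose a convex piecewise linear function $h_a\colon[\ell_a,u_a]\to\RR$ that is affine between consecutive integers, with strictly increasing slopes. We call these costs \emph{generic} if the slopes, taken over all arcs and all unit intervals, are linearly independent over $\QQ$. Generic costs clearly exist. The function
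\[
\nu\colon B\to\RR,\qquad \nu(x)=\min\Big\{\sum_{a\in\cA}h_a(\varphi_a):\varphi\text{ a flow with }\partial\varphi=x\Big\}
\]
is convex and piecewise linear. It induces a regular subdivision of $B$, whose faces are the sets $B_p$ of minimizers of $\nu(x)-\langle p,x\rangle$ for $p\in\RR^E$.

\begin{proposition}\label{prop:generic}
Suppose that the network is reduced, that all its vertices have degree at most $3$, and that the costs are generic. Then $B_p$ is a series-parallel base polytope for every $p\in\RR^E$.
\end{proposition}

\begin{proof}
We have $B_p=\partial\Phi_p$, where $\Phi_p$ is the convex set of flows that minimize
\[
H(\varphi)=\sum_{a}h_a(\varphi_a)-\langle p,\partial\varphi\rangle.
\]
The convex functions $\varphi\mapsto h_a(\varphi_a)$ have an affine sum on $\Phi_p$, so each of them is affine there. Since the slopes of $h_a$ are strictly increasing, the values of $\varphi_a$ on $\Phi_p$ lie in an interval $I_a\subseteq[\ell_a,u_a]$ with integer endpoints and length at most $1$.

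Let $\Psi$ be the polytope of flows with $\varphi_a\in I_a$ for all $a$. The function $H$ is affine on $\Psi$, and $\Phi_p$ is its set of minimizers on $\Psi$. So $\Phi_p$ is a face of $\Psi$. Choose $\varphi^\circ\in\relint\Phi_p$, and set
\[
T=\{a\in\cA:\varphi^\circ_a\notin\ZZ\},\qquad m_a=\lfloor\varphi^\circ_a\rfloor.
\]
A face is cut out by the inequalities that are tight at a point of its relative interior. Hence $\Phi_p$ consists of the vectors that satisfy the conservation laws, with $m_a\le\varphi_a\le m_a+1$ for $a\in T$ and $\varphi_a=m_a$ for $a\notin T$.

We claim that $T$ is a forest. Suppose that $T$ contains an undirected cycle, and let $\gamma\in\{0,\pm1\}^\cA$ be the unit circulation around it. Then $\varphi^\circ+\epsilon\gamma\in\Phi_p$ for small $\epsilon>0$, and $\partial\gamma=0$. Therefore
\[
0=H(\varphi^\circ+\epsilon\gamma)-H(\varphi^\circ)=\epsilon\sum_{a\in T}\gamma_a\,h_a'(\varphi^\circ_a),
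\]
which contradicts genericity. So $T$ is a forest, and $\Phi_p=\Phi(m,T)$.

At $\varphi^\circ$, every coordinate $z_{v,a}$ lies strictly between $0$ and $1$. By \eqref{eq:local}, the hypothesis of Lemma~\ref{lem:forest} holds. Each nonzero $d_v$ is $2$ or $3$, so every binomial coefficient in that lemma equals $1$. Thus each $\M_K$ has beta invariant $1$, and so it is series-parallel.
\end{proof}

\section{Proofs of main theorems}

\subsection{The upper bound and its sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For each face $F$ of $\cS$, the polynomial $G_F$ has nonnegative coefficients, so Lemma~\ref{lem:lowest} gives $G_F\ge t^{n-\dim F}$ coefficientwise. Summing over the interior faces and using Proposition~\ref{prop:additive}, we obtain $G_B\ge f_\cS$.

Clearly (1) implies (2). Let $c=n-\dim B$. By Proposition~\ref{prop:additive} and Lemma~\ref{lem:lowest}, $[t^c]G_B$ is the sum of the positive integers $[t^c]G_F$ over the maximal cells $F$. If (2) holds, then each of these integers is $1$, and (3) follows from Lemma~\ref{lem:lowest}.

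Suppose that (3) holds. Each face of $B(\M)$ is the base polytope of a direct sum of minors of $\M$. The class of matroids whose components are series-parallel or single elements is closed under minors and direct sums, and the base polytope of a coloop is a translate of that of a loop. Hence every face $F$ of $\cS$ is series-parallel. Lemma~\ref{lem:lowest} gives $G_F=t^{n-\dim F}$, and (1) follows from Proposition~\ref{prop:additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose a network for $B$ as in Lemma~\ref{lem:trivalent}, and choose generic costs. By Proposition~\ref{prop:generic}, the induced regular subdivision is a polymatroid subdivision whose faces are all series-parallel. Now apply Theorem~\ref{thm:bound}.
\end{proof}

\begin{remark}
A polymatroid subdivision of $B$ restricts to one on each face of $B$, and the subdivision just constructed satisfies condition (3) of Theorem~\ref{thm:bound} on each face. It therefore also maximizes the total number of faces of each dimension, interior or not.
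\end{remark}

\begin{remark}\label{rem:K4}
Theorem~\ref{thm:sharp} does not hold for all base polytopes. The graphic matroid of $K_4$ has beta invariant $2$, but the base polytope of a binary matroid has no nontrivial matroid subdivision \cite{OPS19}.
\end{remark}

\subsection{The Hall-type formula}

We first compute $\beta$ on the cells of a fine mixed subdivision. Say that nonempty subsets $R_1,\dots,R_s$ of $E$ \emph{form a tree} if the bipartite graph on $\{1,\dots,s\}\sqcup E$ with edges $\{(j,e):e\in R_j\}$ is a spanning tree.

\begin{lemma}\label{lem:cell}
Suppose that $R_1,\dots,R_s$ form a tree, and that exactly $q$ of them have at least two elements. Then $\beta(\Delta_{R_1}+\dots+\Delta_{R_s})=2^{q-1}$.
\end{lemma}

\begin{proof}
Discarding the singletons only translates the polytope, so we may assume $s=q$. Write $C=\sum_j\Delta_{R_j}$, and let $\delta_e$ be the number of indices $j$ with $e\in R_j$. As $n\ge2$, we have $\delta_e\ge1$. Counting the edges of the tree gives $\sum_e\delta_e=n+q-1$.

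Consider the reduced network with a non-terminal $j$ of supply $1$ for each $1\le j\le q$, and a non-terminal $e'$ of supply $0$ for each $e\in E$. It has an arc from $j$ to $e'$ with bounds $0$ and $1$ whenever $e\in R_j$, and an arc from $e'$ to $e$ with bounds $0$ and $\delta_e$. Its polytope is $C$, and its underlying graph is a tree.

By Lemma~\ref{lem:betaval}, $\beta(C)=\sum_m\beta_m(C)$. Only the $m\in\ZZ^E$ with $0\le m_e\le\delta_e-1$ for all $e$ can contribute, since for other $m$ the polytope $(C-m)\cap[0,1]^E$ is empty or has a constant coordinate. For such $m$, we have
\[
C\cap(m+[0,1]^E)=\partial\Phi(\widetilde m,\cA),
\]
where $\widetilde m$ is $m_e$ on the arc from $e'$ to $e$ and is $0$ on all other arcs. In \eqref{eq:local}, we find $(r_j,d_j)=(1,|R_j|)$ and $(r_{e'},d_{e'})=(\delta_e-m_e,\ \delta_e+1)$. Lemma~\ref{lem:forest} applies, and it gives
\[
\beta(C)=\prod_{e\in E}\ \sum_{m_e=0}^{\delta_e-1}\binom{\delta_e-1}{\delta_e-m_e-1}=\prod_{e\in E}2^{\delta_e-1}=2^{q-1}.\qedhere
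\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Suppose first that every $y_S$ is nonnegative. Write $B=\Delta_{S_1}+\dots+\Delta_{S_s}$, where each set $S$ is listed $y_S$ times. Let $\mathcal D$ be the set of $a\in\ZZ^s_{\ge0}$ with $\sum_ja_j=n-1$ and
\[
\Big|\bigcup_{j\in J}S_j\Big|\ge1+\sum_{j\in J}a_j\qquad\text{for all nonempty }J\subseteq\{1,\dots,s\}.
\]
Write $q(a)$ for the number of nonzero entries of $a$. We claim that
\begin{equation}\label{eq:unsigned}
\beta(B)=\frac12\sum_{a\in\mathcal D}2^{q(a)}.
\end{equation}
If $\dim B<n-1$, then $E$ splits into two nonempty parts with each $S_j$ inside one of them. The inequalities then force $\sum_j a_j\le n-2$, so both sides vanish. If $\dim B=n-1$, choose a fine mixed subdivision of $B$. By \cite[Sections 12 and 14]{Pos09}, its maximal cells have the form $\sum_j\Delta_{R_j}$ for subsets $R_j\subseteq S_j$ that form a tree, and the vectors $(|R_1|-1,\dots,|R_s|-1)$ run over $\mathcal D$ exactly once. Now \eqref{eq:unsigned} follows from Proposition~\ref{prop:additive} and Lemmas~\ref{lem:lowest} and~\ref{lem:cell}.

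Given $a\in\ZZ^s_{\ge0}$, let $k_S$ be the sum of the $a_j$ with $S_j=S$. Then $a\in\mathcal D$ if and only if $(k_S)$ is draconian. Since $\frac{1+z}{1-z}=1+2z+2z^2+\cdots$, the sum of $2^{q(a)}$ over all $a$ that give a fixed tuple $(k_S)$ is $\prod_SD_{k_S}(y_S)$. This proves the theorem when all $y_S\ge0$.

For the general case we use the polytope algebra; see \cite{McM89} and \cite[Appendix A]{EHL23}. The group generated by the indicator functions of base polytopes, taken modulo integer translations, is a commutative ring with product $[Q][Q']=[Q+Q']$. In this ring each $[Q]-1$ is nilpotent. By Lemma~\ref{lem:betaval} and translation invariance, $\beta$ extends to a linear functional on the ring. Put $w_S=[\Delta_S]-1$. Then $[B]=\prod_S(1+w_S)^{y_S}$, so
\[
\beta(B)=\sum_{\mathbf k\ge0}\beta\Big(\prod_Sw_S^{k_S}\Big)\prod_S\binom{y_S}{k_S}.
\]
The sum is finite, so the right-hand side is a polynomial in the $y_S$. It agrees with the polynomial in the theorem at all nonnegative integer points. The two polynomials are therefore equal.
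\end{proof}

\section{Simplices and cubes}

Both parts of Corollary~\ref{cor:examples} concern network polytopes. By Theorems~\ref{thm:bound} and~\ref{thm:sharp}, it remains to compute their $G$-polynomials.

\subsection{M-convex functions on a simplex}

\begin{proof}[Proof of Corollary~\ref{cor:examples}(1)]
Let $B=d\Delta_E$. The slices with $A=\varnothing$ are the $\binom{d-1}{n-1}$ lattice points of $\relint B$, and each contributes $t^n$.

Now let $|A|=k>0$, and set $r=d-\sum_im_i$. The pair $(m,A)$ is a slice if and only if $m_i\ge0$ for $i\in A$, $m_i\ge1$ for $i\notin A$, and $0<r<k$. Its matroid is then $\U_{r,k}$. For fixed $A$ and $r$, such vectors $m$ correspond to the nonnegative integer vectors of length $n$ with sum $d-r-(n-k)$. There are $\binom{d+k-r-1}{n-1}$ of these. Summing over $A$ and $r$ gives the stated polynomial.
\end{proof}

\subsection{Gross substitutes valuations}

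Let $E=\{0,1,\dots,N\}$, and let
\[
B=\Big\{x\in\RR^E:\ \sum_{i\in E}x_i=N\ \text{ and }\ 0\le x_i\le1\text{ for }1\le i\le N\Big\}=\sum_{i=1}^N\Delta_{\{0,i\}}.
\]
Forgetting $x_0$ identifies $B$ with $[0,1]^N$. Under this identification, the subdivisions induced by gross substitutes valuations are exactly the regular polymatroid subdivisions of $B$ \cite{FY03}, \cite[Chapter 6]{Mur03}. Faces of codimension $j$ are counted by the coefficient of $t^{j+1}$.

\begin{proof}[Proof of Corollary~\ref{cor:examples}(2)]
A slice of $B$ has $m_i=0$ and $i\in A$ for all $1\le i\le N$. There is one slice with $A=E$ and matroid $\U_{r,N+1}$ for each $0<r<N+1$. There is one slice with $A=E\setminus\{0\}$ and matroid $\U_{r,N}$ for each $0<r<N$. Hence $G_B=\Gamma_{N+1}+t\,\Gamma_N$, where
\[
\Gamma_k(t)=\sum_{r=1}^{k-1}g_{\U_{r,k}}(t)=\sum_{1\le i\le k/2}\binom{k-i-1}{i-1}2^{k-2i}\,t^i
\]
by \eqref{eq:uniform} and the binomial theorem. The coefficient of $t^{j+1}$ in $G_B$ vanishes for $j>N/2$. For $0\le j\le N/2$, it is
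\[
\binom{N-j-1}{j}2^{N-2j-1}+\binom{N-j-1}{j-1}2^{N-2j}=2^{N-2j-1}\,\frac{N}{N-j}\binom{N-j}{j}.\qedhere
\]
\end{proof}

\end{document}
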